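\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cbs}{\mathcal{C}}
\newcommand{\ropt}{r_{opt}}
\newcommand{\dist}[2]{\|#1-#2\|}
\newcommand{\cover}{\mathsf{cover}}

\title{Clustering with Disk Neighborhoods: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In clustering with neighborhoods, the input is a set of $n$ disjoint convex objects in the plane, and $k$ centers must be placed so that the largest distance from an object to its nearest center is as small as possible. Huang, Klimenko, and Raichel proved that for disks of arbitrary radii there is a $(5+2\sqrt{3})$-approximation running in $O(n^3\log n)$ time. Here we prove this theorem in about a page. We keep their geometric observation about three disks, but need neither their canonical set of radii, which is built from bisectors, nor their three-stage charging argument. The resulting algorithm takes $O(n^{2.5}\log n)$ time, and a packing argument lowers this bound to $O(n^2\log n)$. The same proof gives the factor $5+2\sqrt{3}$ for disjoint balls in every dimension.
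\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ balls of the smallest possible common radius which together contain a given set of points. The classical algorithms of Gonzalez~\cite{g85} and of Hochbaum and Shmoys~\cite{hs85} approximate this radius within a factor of $2$. Huang, Klimenko, and Raichel~\cite{hkr21} introduced \emph{clustering with neighborhoods}, where the points are replaced by disjoint convex objects, and each object only has to be intersected by one of the balls. Distances between objects violate the triangle inequality, so the classical arguments no longer apply. Indeed, they showed that unless $\mathsf{P=NP}$, no constant factor is achievable for line segments, and no factor below $\frac{\sqrt{13}-\sqrt{3}}{2-\sqrt{3}}\approx 6.99$ is achievable for unit disks. Their main theorem is an $O(n^3\log n)$ time approximation with factor $5+2\sqrt{3}\approx 8.46$ for disks of arbitrary radii. In this paper we give a simpler proof of that theorem.

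\paragraph*{Related Work}
The only earlier proof we know of is the original one~\cite[Sections 3 and 5]{hkr21}, which has three parts. The first is the observation that a ball of radius $r$ cannot meet three disjoint disks of radius greater than $(3+2\sqrt{3})r$. The second is a decision procedure which, given $r$, places three kinds of centers: greedy ones for the small disks, one for each isolated large disk, and one for each edge in a minimum edge cover of the other large disks. These are charged, by three separate arguments, to three disjoint subsets of an optimal solution. The third part constructs $O(n^3)$ canonical radii, one of which is optimal, to be searched with the decision procedure. It moves optimal centers onto and then along bisectors, using general position and facts from the theory of abstract Voronoi diagrams. That construction is planar. For higher dimensions, \cite[Appendix A]{hkr21} sketches a search over $O(n^2)$ approximate radii, followed by a second search, with factor $5+2\sqrt{3}+\varepsilon$.

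Our argument follows the pattern that Nagarajan, Schieber, and Shachnai~\cite{nss20} used for the Euclidean $k$-supplier problem: discard clients until no center can serve three of those that remain, and solve the remaining instance exactly as an edge cover problem. See~\cite{asw21,lnw21} for further uses of this pattern. Searching over the values at which a threshold graph changes is the bottleneck method of Hochbaum and Shmoys~\cite{hs86}. The fact that an algorithm's run at an unknown optimum is determined by the outcomes of its comparisons is the idea behind Megiddo's parametric search~\cite{m79}.

\paragraph*{Our Contribution}
From~\cite{hkr21} we retain the observation about three disks, the idea of treating small disks greedily and large disks by matching, and the use of binary search. In Section~\ref{sec:disks} we show that the two long arguments of the original proof can both be dropped.

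\emph{No charging is needed.} Our greedy step places no centers. It only deletes disks, until every remaining small disk is isolated. An optimal solution then splits the remaining disks into singletons and pairs, so a single maximum matching both supplies all of our centers and bounds their number.

\emph{No canonical radii are needed.} The search does not require a set that contains the optimal radius. Our procedure only compares $r$ with fixed multiples of the input radii and pairwise distances, so it cannot distinguish the optimal radius from the largest such value not exceeding it. Hence we never have to ask where optimal centers lie.

As the proof uses no bisectors, it needs no general position assumption and works in every dimension. It also gives a better running time. Appendix~\ref{apnd:ext} records these by-products, and is not needed for the main theorem.

\section{Preliminaries}

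For compact sets $X,Y$ we write $\dist{X}{Y}$ for the smallest Euclidean distance between a point of $X$ and a point of $Y$, treating a point as a singleton set. Disks are closed and may have radius zero. As in~\cite{hkr21}, elementary geometric operations, such as finding the shortest segment between two disks, take constant time.

\begin{problem}[Clustering with Disk Neighborhoods]\label{prob:main}
The input is a set $\cbs$ of $n$ pairwise disjoint disks in the plane and an integer $k\geq 1$. The \emph{radius} of a set $S$ of points, called centers, is $\max_{C\in\cbs}\dist{C}{S}$. Find $k$ centers of minimum radius.
\end{problem}

We denote the minimum radius by $\ropt$. An \emph{$\alpha$-radius-approximation} returns $k$ centers of radius at most $\alpha\ropt$. Returning fewer centers is also fine, since adding arbitrary ones cannot increase the radius.

The only outside result we use, which is also used in~\cite{hkr21}, is that a maximum cardinality matching in a graph with $n$ vertices and $m$ edges can be computed deterministically in $O(n+m\sqrt{n})$ time~\cite{mv80}. (For the original $O(n^3\log n)$ bound, any cubic time matching algorithm would do.)

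\section{Radius Approximation for Disks}
\label{sec:disks}

In this section we prove the main theorem. Let $\gamma=3+2\sqrt{3}$. Given $r\geq 0$, call a disk \emph{small} if its radius is at most $\gamma r$, and call two distinct disks \emph{neighbors} if their distance is at most $2r$. The first lemma, and the shrinking step in its proof, come from~\cite{hkr21}.

\begin{lemma}\label{lem:three}
If three pairwise disjoint disks are all within distance $r$ of a point $s$, then one of them is small.
\end{lemma}

\begin{proof}
Take $s$ as the origin, and let $\rho$ be the smallest of the three radii. Shrink each disk about its point nearest to $s$ until its radius is $\rho$. The disks remain disjoint and within distance $r$ of $s$. Their center points $x,y,z$ are therefore at least $2\rho$ apart and have norm at most $\rho+r$, so
\begin{align*}
12\rho^2 &\leq \dist{x}{y}^2+\dist{y}{z}^2+\dist{z}{x}^2\\
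&= 3\bigl(\|x\|^2+\|y\|^2+\|z\|^2\bigr)-\|x+y+z\|^2 \;\leq\; 9(\rho+r)^2.
\end{align*}
Thus $2\rho\leq\sqrt{3}(\rho+r)$, that is, $\rho\leq\frac{\sqrt{3}}{2-\sqrt{3}}\,r=\gamma r$.
\end{proof}

Define the deterministic procedure $\cover(r)$ as follows.
\begin{enumerate}
\item \emph{Prune.} Set $K=\cbs$ and scan the disks in input order. If the current disk is small and still in $K$, keep it and delete all of its neighbors from $K$.
\item \emph{Match.} Compute a maximum matching $M$ in the neighbor graph on $K$. For each matched pair, output the midpoint of the shortest segment between the two disks. For each unmatched disk of $K$, output its center point.
\end{enumerate}
The procedure outputs $|K|-|M|$ centers. It takes $O(n^{2.5})$ time for the matching and $O(n^2)$ time for everything else.

\begin{lemma}\label{lem:cover}
For every $r\geq 0$, the output of $\cover(r)$ has radius at most $(\gamma+2)r$. If $r\geq\ropt$, then it has at most $k$ centers.
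\end{lemma}

\begin{proof}
Let $K$ be the set left after pruning. By construction,
\begin{equation}\label{eq:iso}
\text{no small disk of $K$ has a neighbor in $K$.}\tag{$*$}
\end{equation}
Every disk of $K$ is within distance $r$ of the output. Any other disk $D$ was deleted by a small neighbor $C$. After that step no neighbor of $C$ was left to delete it, so $C\in K$. By~\eqref{eq:iso} the disk $C$ is unmatched. Hence its center point is output, and this point is within distance $\gamma r+2r$ of $D$.

Now let $r\geq\ropt$. Assign each disk of $K$ to a nearest center of an optimal solution, which splits $K$ into $g\leq k$ nonempty groups. The disks of a group are within distance $r$ of a common point, so they are pairwise neighbors. A group of three or more would contain a small disk by Lemma~\ref{lem:three}, contradicting~\eqref{eq:iso}. So all groups are singletons or pairs, and the pairs form a matching of size $|K|-g$. Therefore $|K|-|M|\leq g\leq k$.
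\end{proof}

\begin{theorem}\label{thm:main}
Problem~\ref{prob:main} has a $(5+2\sqrt{3})$-radius-approximation running in $O(n^{2.5}\log n)$ time.
\end{theorem}

\begin{proof}
Call $r$ \emph{good} if $\cover(r)$ outputs at most $k$ centers. The procedure depends on $r$ only through which disks are small and which pairs are neighbors, that is, only through the tests $t\leq r$ for $t$ in
\[
R=\{0\}\;\cup\;\{\operatorname{radius}(C)/\gamma \mid C\in\cbs\}\;\cup\;\{\dist{C}{D}/2 \mid C,D\in\cbs\}.
\]
Let $r^*$ be the largest value in $R$ that is at most $\ropt$. Each test has the same outcome for $r^*$ as for $\ropt$, so $\cover(r^*)=\cover(\ropt)$. All larger values in $R$ exceed $\ropt$. Hence by Lemma~\ref{lem:cover}, every value in $R$ from $r^*$ upward is good.

Sort $R$ and binary search in it, moving left at a good value and right otherwise. Since the last value is good, this finds a good value $r\in R$ which either is the first value or has a predecessor that is not good. In both cases $r\leq r^*\leq\ropt$. So $\cover(r)$ outputs at most $k$ centers, and by Lemma~\ref{lem:cover} their radius is at most $(\gamma+2)r\leq(5+2\sqrt{3})\ropt$. As $|R|=O(n^2)$, sorting takes $O(n^2\log n)$ time, and the search makes $O(\log n)$ calls to $\cover$.
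\end{proof}

We remark that $R$ need not contain $\ropt$. If $k=1$ and $\cbs$ consists of the vertices of an equilateral triangle of side $2$, then $R=\{0,1\}$ while $\ropt=2/\sqrt{3}$. Here no value in $R$ is a feasible radius, and yet $r^*=1$ is good.

\appendix

\section{Higher Dimensions and a Faster Running Time}
\label{apnd:ext}

Here we record two consequences of the proof. It was suggested in~\cite{hkr21} that the graph of the decision procedure could be shown to be sparse, although there the cubic set of radii would still have dominated the running time. Without that set, sparsity speeds up the whole algorithm.

\begin{corollary}
For $n$ pairwise disjoint balls in $\mathbb{R}^d$, a $(5+2\sqrt{3})$-radius-approximation can be computed in $O(dn^2+n^{2.5}\log n)$ time. For fixed $d$, and in particular for Problem~\ref{prob:main}, the time is $O(n^2\log n)$.
\end{corollary}

\begin{proof}
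No step of Section~\ref{sec:disks} uses the dimension. We compute all pairwise distances once, in $O(dn^2)$ time. The search only needs the numbers $|K|-|M|$, so the coordinates of the centers are computed just once, at the end. This gives the first bound.

For the second bound, direct each edge of the neighbor graph on $K$ from the smaller ball to the larger, breaking ties arbitrarily. Let $C$ be a ball with an outgoing edge, and let $c$ be its center point and $\rho$ its radius. By~\eqref{eq:iso} we have $\rho>\gamma r\geq 2r$. Shrink each out-neighbor of $C$ about its point nearest to $c$ until its radius is $\rho$. The resulting balls are disjoint, and all of their points are within distance $(\rho+2r)+2\rho<4\rho$ of $c$. Comparing volumes shows that there are at most $4^d$ of them. Thus for fixed $d$ the graph has $O(n)$ edges, the matching takes $O(n^{1.5})$ time, and each of the $O(\log n)$ calls to $\cover$ takes $O(n^2)$ time.
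\end{proof}

\end{document}
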